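\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pa}{\partial}
\newcommand{\e}{\mathbf e}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\ccal}{\mathcal C}
\newcommand{\half}{{\textstyle\frac12}}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{rem}{\medskip\noindent{\it Remark:\/}}{\medskip}

\title[The range of the off-diagonal Bergman kernel expansion]
{The exact range of the off-diagonal Bergman kernel expansion on compact K\"ahler manifolds}
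\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to a constant factor, how far from the diagonal the Lu--Shiffman expansion of the Bergman kernel of the $N$-th power of a positive line bundle remains valid. For every smooth metric, the expansion holds up to a fixed fraction of the distance from the diagonal to the nearest zero of the kernel. We show that this distance characterizes the regularity of the metric throughout the scale from smooth to real analytic. For example, the expansion holds for $|u|+|v|\le\epsilon N^{1/(4s-2)}$ if and only if the metric is of Gevrey class $s$. In contrast, Gaussian off-diagonal decay implies no regularity beyond smoothness. This disproves a conjecture of Zelditch.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\Pi_N$ be the Bergman kernel of the $N$-th power of a positive Hermitian line bundle $(L,h)$ on a compact complex manifold $M$ of dimension $m$. Its complete expansion on the diagonal is due to Catlin \cite{Ca} and Zelditch \cite{Z1}. Shiffman and Zelditch \cite{SZ1} obtained the scaled expansion
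\begin{equation}\label{near}
\Big(\frac\pi N\Big)^m\Pi_N\Big(\frac u{\sqrt N},\frac v{\sqrt N}\Big)\sim e^{u\cdot\bar v-\frac12|u|^2-\frac12|v|^2}\Big(1+\sum_{r\ge1}N^{-r/2}b_r(u,v)\Big)
\end{equation}
for bounded $u,v$. Lu and Shiffman \cite{LS} showed that in K-coordinates $b_1=0$ and the $b_r$ are weighted homogeneous curvature polynomials. They also gave a formula for all the coefficients of the logarithm of \eqref{near}.

Much subsequent work concerns larger $u$ and $v$. The expansions of \cite{DLM,BBS} hold in a fixed neighborhood of the diagonal, but their remainders exceed the main term when $|u-v|$ is large. For smooth metrics one has true asymptotics for $|u|+|v|\le a\sqrt{\log N}$; see \cite{SZ2}. For real analytic metrics, Hezari, Lu and Xu \cite{HLX} reached $\epsilon N^{1/4}$. Rouby, Sj\"ostrand and V\~u Ng\d{o}c \cite{RSV} and Deleporte \cite{De} then reached $\epsilon N^{1/2}$; see also \cite{DHS,HX2}. For metrics of Gevrey class $s$, Xiong and Xu \cite{XX} improved the range of \cite{Xu} to $\epsilon N^{1/(4s-2)}$. This settled the Gevrey case of a conjecture of Hezari and Xu \cite[Conjecture 1.6]{HX1}, which predicts a range for general Denjoy--Carleman classes. All of these results give sufficient conditions.

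In this paper we give a necessary and sufficient condition. We first show that for any smooth metric, the only obstruction to the expansion of \cite{LS} is a zero of the kernel (Theorem~\ref{zero}). Our main result, Theorem~\ref{main}, states that the kernel has no zeros in the range predicted by Hezari and Xu for a regularity class \emph{if and only if} the metric belongs to that class. To our knowledge, sufficiency was known only in the analytic and Gevrey classes. Necessity follows from a normal families argument in the analytic class, and appears to be new in all the others.

A different inverse statement was conjectured by Zelditch (see \cite{Ch1,Z2}), namely that exponential decay of $\Pi_N$ off the diagonal forces $h$ to be real analytic. Christ \cite{Ch1} proved this for weights on $\C^m$ that depend only on $\Re z$. We show that it is false on every polarized manifold, even if the decay is Gaussian (Theorem~\ref{example}).

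Several of the tools are borrowed. The recovery of off-diagonal Taylor coefficients from the diagonal is from \cite{LS}. Section~\ref{suff} uses the local reproducing argument of \cite{BBS}, Sj\"ostrand's technique of exponential weights and good contours \cite{Sj}, and analytic approximation on shrinking balls as in \cite{Ch2,HX1}. The idea of extracting regularity from the logarithm of a zero-free holomorphic function appears in \cite{Ch1}. Section~\ref{nec} also uses Ehrenpreis cutoffs and a Kramers--Moyal moment expansion. No calculus of analytic or Gevrey symbols is needed.

\section{Statement of results}

The metric $h$ is always smooth, with positive curvature $\Theta_h$. We give $M$ the K\"ahler form $\omega=\frac i2\Theta_h$ and the volume form $\omega^m/m!$. Let $\e_L$ be a local frame, let $\phi=-\log\|\e_L\|_h^2$, and let $\{f_j\e_L^N\}$ be an orthonormal basis of $H^0(M,L^N)$. Then
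$$\Pi_N(z,w)=e^{-\frac N2\phi(z)-\frac N2\phi(w)}\sum_jf_j(z)\overline{f_j(w)}\,,$$
and $|\Pi_N|$ is independent of the frame. By \cite{Ca,Z1}, there are $\ccal^\infty$ asymptotic expansions
\begin{equation}\label{CZ}
\Big(\frac\pi N\Big)^m\Pi_N(z,z)\sim1+\sum_{j\ge1}a_j(z)N^{-j},\qquad
\log\Big[\Big(\frac\pi N\Big)^m\Pi_N(z,z)\Big]\sim\sum_{j\ge1}\alpha_j(z)N^{-j}.
\end{equation}
By \cite{Lu}, in a holomorphic chart and frame, $a_j=a_j[\phi]$ is a universal polynomial in the derivatives of $\phi$ and in $1/\det(\phi_{j\bar k})$.

Following \cite[Definition 1.6]{LS}, we speak of \emph{K-coordinates with a K-frame} at $z_0$ if both are holomorphic to infinite order at $z_0=0$ and the Taylor series of $\phi-|z|^2$ contains only monomials $z^P\bar z^Q$ with $|P|,|Q|\ge2$. They differ from a holomorphic chart and frame by corrections that can be cut off near $z_0$. So we may assume that they are defined on a ball of radius independent of $z_0$, on which Euclidean and Riemannian distances agree within a factor $2$. The polynomials of \cite[Lemma 2.6]{LS} are
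\begin{align}
\beta_j(u,v)={}&\sum_{r\ge1}\ \sum_{|P|+|Q|=j-2r}\frac{\pa^P\bar\pa^Q\alpha_r(0)}{P!\,Q!}\,u^P\bar v^Q\notag\\
&+\sum_{|P|+|Q|=j+2}\frac{\pa^P\bar\pa^Q\phi(0)}{P!\,Q!}\big(u^P\bar v^Q-\half u^P\bar u^Q-\half v^P\bar v^Q\big).\label{beta}
\end{align}
Thus $\beta_1=0$ and $\deg\beta_j\le j+2$. The $b_r$ are given by $1+\sum t^rb_r=\exp\sum t^j\beta_j$.

We define the \emph{zero-free radius} by
$$R_N=\min\big(1,\ \inf\{\dist(x,y):\Pi_N(x,y)=0\}\big).$$

\begin{theorem}\label{zero}
There are $c>0$ and $N_0$, depending only on $(M,L,h)$, with the following property. In K-coordinates with a K-frame at any $z_0\in M$, for $k\ge1$, $N\ge N_0$ and $|u|+|v|\le c\sqrt N\,R_N$, we have
\begin{multline}\label{exp}
\Big(\frac\pi N\Big)^m\Pi_N\Big(\frac u{\sqrt N},\frac v{\sqrt N}\Big)\\
=\exp\Big(u\cdot\bar v-\half|u|^2-\half|v|^2+\sum_{j=2}^kN^{-j/2}\beta_j(u,v)+N^{-(k+1)/2}F_{Nk}(u,v)\Big),
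\end{multline}
where $|D^lF_{Nk}(u,v)|\le C_{kl}(1+|u|+|v|)^{k+3}$ for all $l\ge0$, with $C_{kl}$ independent of $N$.
\end{theorem}

Here $|D^lF|$ is the largest modulus of a partial derivative of order $l$. Put $t=(1+|u|+|v|)^2/\sqrt N$. Then $N^{-j/2}\beta_j=O(t^j)$, and the last term in the exponent is $O(t^{k+1})$. Expanding the exponential for bounded $t$ gives the following.

\begin{cor}
For $|u|+|v|\le\min(c\sqrt N R_N,N^{1/4})$, the series in \eqref{near} may be truncated after the term $r=k$ with error $O\big(N^{-(k+1)/2}(1+|u|+|v|)^{2k+2}\big)$.
\end{cor}

It remains to find the size of $R_N$. A \emph{weight sequence} is a logarithmically convex sequence $1=\ga_0\le\ga_1\le\cdots$.

\begin{definition}
The metric $h$ is of class $\ccal\{\ga\}$ if on each compact subset of a holomorphic chart there are $A>0$ and $p\in\mathbb Z^+$ such that
\begin{equation}\label{class}
|D^k\phi|\le A^{k+1}\,k!\,\ga_{pk}^{1/p}\qquad\text{for all }k.
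\end{equation}
The radii associated with $\ga$ are
$$r_N=\sup\{r\in(0,1]:Nr^2\le H(r)\},\qquad\text{where}\quad H(r)=\sup_{k\ge0}\,\log\frac1{\ga_kr^k}\,.$$
\end{definition}

By logarithmic convexity, \eqref{class} does not depend on the holomorphic chart or frame. If $\ga_{j+k}\le C^{j+k}\ga_j\ga_k$, one may take $p=1$, and $\ccal\{\ga\}$ is the usual Denjoy--Carleman class. Every smooth metric is of class $\ccal\{\ga\}$ for some $\ga$. Up to a constant factor, $r_N$ is the radius in \cite[Conjecture 1.6]{HX1}.

\begin{theorem}\label{main}
For every weight sequence $\ga$, the following are equivalent:
\begin{itemize}
\item[(a)] $h$ is of class $\ccal\{\ga\}$;
\item[(b)] there is $\epsilon>0$ such that, for all large $N$, the expansion \eqref{exp} holds at every $z_0\in M$ for $|u|+|v|\le\epsilon\sqrt N\,r_N$;
\item[(c)] there is $\epsilon>0$ such that $R_N\ge\epsilon r_N$ for all large $N$.
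\end{itemize}
\end{theorem}

For $\ga_k=k!^{s-1}$ we have $r_N\asymp N^{-(s-1)/(2s-1)}$, and for $\ga_k=(\log(k+e))^k$ we have $r_N\asymp1/\log N$. Hence:

\begin{cor}
Let $s\ge1$. The expansion \eqref{exp} holds for $|u|+|v|\le\epsilon N^{1/(4s-2)}$, for some $\epsilon>0$, if and only if $h$ is of Gevrey class $s$. It holds for $|u|+|v|\le\epsilon\sqrt N/\log N$ if and only if $|D^k\phi|\le A^{k+1}k!\,(\log(k+e))^k$ locally.
\end{cor}

If one sums a growing number of the terms of \eqref{beta} that involve $\phi$, one obtains a relative error that is small in the whole range.

\begin{theorem}\label{phase}
Let $h$ be of class $\ccal\{\ga\}$, and fix a compact subset of a holomorphic chart with a holomorphic frame. There are $\epsilon>0$ and integers $n_N$ with the following property. For $x$ in this subset, let $T(z,\bar z)$ be the Taylor polynomial of $\phi$ at $x$ of degree $<n_N$. Then for each $k$, uniformly for $|z-x|,|w-x|\le\epsilon r_N$,
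$$\Big(\frac\pi N\Big)^m\Pi_N(z,w)=e^{N\left(T(z,\bar w)-\frac12\phi(z)-\frac12\phi(w)\right)}\Big(1+\sum_{j=1}^{k-1}a_j[T](z,\bar w)N^{-j}+O(N^{-k})\Big).$$
\end{theorem}

This gives the asymptotics conjectured in \cite{HX1} for every class, with the radius multiplied by a small constant and with $T$ as the extension of the potential. In the analytic and Gevrey classes, \cite{RSV,De,XX} also give exponentially small remainders, which we do not reprove.

Finally, Gaussian decay cannot be added to the list in Theorem~\ref{main}.

\begin{theorem}\label{example}
Let $L\to M$ be ample and let $\ga$ be any weight sequence. There is a smooth positively curved metric $h$ on $L$ that is not of class $\ccal\{\ga\}$, and in particular is not real analytic, such that
$$|\Pi_N(x,y)|\le CN^me^{-cN\dist(x,y)^2}\qquad\text{for all }x,y\in M\text{ and }N\ge1.$$
\end{theorem}

\begin{rem}
The metric in Theorem~\ref{example} is real analytic outside one point. We do not know whether exponential decay forces analyticity on a dense open set.
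\end{rem}

\section{The expansion up to the first zero}

We first fix conventions. The constants $C,c>0$ may depend on $(M,L,h)$ and the charts, whereas $C_0$ depends only on $m$. They may change from line to line, and $N$ is always large.

Let $\epsilon_0>0$ be a small number depending only on $m$, to be determined by Lemmas~\ref{forward} and~\ref{gap}. We work in finitely many holomorphic charts $B(0,2t_0)\subset\C^m$, with holomorphic frames in which
$$|D^2(\phi-|z|^2)|\le\epsilon_0\,,$$
such that the balls $B(0,t_0/4)$ cover $M$. Base points $x$ lie in $B(0,t_0)$, and all radii are small compared with $t_0$. Any holomorphic chart takes this form near a given point, after an affine change of coordinates and the addition of a pluriharmonic quadratic polynomial to $\phi$.

We write $\xi=(\xi',\xi'')\in\C^{2m}$ for the complexified real coordinates, and identify $\xi$ with $(z,\zeta)=(\xi'+i\xi'',\xi'-i\xi'')$. The real points are those with $\zeta=\bar z$. We let $B(x,r)\subset\R^{2m}$ denote a real ball and $\B(x,r)\subset\C^{2m}$ a complex ball. Put
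$$K_N(z,\bar w)=\Big(\frac\pi N\Big)^m\sum_jf_j(z)\overline{f_j(w)},\qquad\ell=\log\det(\phi_{j\bar k}),\qquad U_N=N\phi-\ell.$$
Then $K_N(z,\zeta)$ is holomorphic, and the $L^2$ norm of $f\e_L^N$ is computed with the measure $e^{-U_N}dy$.

We use two standard estimates for sections of $L^N$. The first is H\"ormander's inequality $\|s-\Pi_Ns\|^2\le CN^{-1}\|\bar\pa s\|^2$, where $\Pi_N$ also denotes the projection (see \cite{Ho,BBS}). The second is the mean value inequality
\begin{equation}\label{mv}
|s(x)|^2\le CN^m\|s\|^2_{L^2(B(x,N^{-1/2}))}
\end{equation}
for $s$ holomorphic on this ball. Let $\sigma_x$ be the peak section at $x$, with $\|\sigma_x\|=1$ and $|\sigma_x(y)|^2=|\Pi_N(y,x)|^2/\Pi_N(x,x)$.

\begin{lem}\label{local}
Let $t\ge N^{-1/2}$ and $\mathcal A=B(x,2t)\setminus B(x,t)$. Let $0\le\chi\le1$ be a cutoff supported in $B(x,2t)$, equal to $1$ on $B(x,t)$, with $|d\chi|\le2/t$.
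\begin{itemize}
\item[(i)] If $s$ is holomorphic on $B(x,2t)$, then $|\Pi_N(\chi s)(x)-s(x)|\le CN^{m/2}\|s\|_{L^2(\mathcal A)}$.
\item[(ii)] $\displaystyle\int_{M\setminus B(x,2t)}|\sigma_x|^2\le C(Nt^2)^{m/2}\sup_{y\in\mathcal A}N^{-m}|\Pi_N(y,x)|$.
\end{itemize}
\end{lem}

\begin{proof}
The section $\chi s-\Pi_N(\chi s)$ is holomorphic on $B(x,t)$, and its norm is at most $C\|s\|_{L^2(\mathcal A)}$ by H\"ormander's inequality. So (i) follows from \eqref{mv}. For (ii), the reproducing property gives
$$\int_M(1-\chi)|\sigma_x|^2=1-\langle\Pi_N(\chi\sigma_x),\sigma_x\rangle=\frac{\sigma_x(x)-\Pi_N(\chi\sigma_x)(x)}{\sigma_x(x)}\,.$$
Now apply (i) and $|\sigma_x(x)|\ge cN^{m/2}$.
\end{proof}

\begin{lem}\label{two}
Let $f$ be holomorphic with $|f|\le1$ on $\B(x,4r)$, and let $|f|\le\theta\le1$ on $B(x,4r)$. Then $|f|\le\theta^{1/3}$ on $\B(x,r)$.
\end{lem}

\begin{proof}
Given $a+ib\in\B(x,r)$ with $b\ne0$, apply the two-constants theorem to $f(a+tb/|b|)$ on the half disk $|t|<2r$, $\Im t>0$. The harmonic measure of the diameter at $t=i|b|$ is $1-\frac4\pi\arctan(|b|/2r)>\frac13$.
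\end{proof}

\begin{lem}\label{log}
There is $c_1>0$ such that $K_N=e^{N\Psi_N}$ on $\B(x,c_1R_N)$, where $\Psi_N$ is holomorphic, is real at real points, and satisfies $|D^n\Psi_N|\le C_n$ for every $n\ge0$, uniformly in $N$ and $x$.
\end{lem}

\begin{proof}
For small $c$ and $R=cR_N$, the function $K_N$ has no zeros on $\B(x,R)$. This defines $\Psi_N$. By \eqref{CZ}, its restriction to real points is $\phi+O(N^{-2})$ in $\ccal^\infty$. The inequality
$$|K_N(z,\zeta)|^2\le K_N(z,\bar z)K_N(\bar\zeta,\zeta)$$
gives $\Re\Psi_N\le C$. Hence $|\Psi_N|\le C$ on $\B(x,R/2)$ by the Borel--Carath\'eodory inequality.

Let $T$ be the Taylor polynomial of $\Psi_N$ at $x$ of degree $<3n$. Its coefficients are bounded. So $\Psi_N-T$ is $O(1)$ on $\B(x,R/2)$ and $O(R^{3n})$ on $B(x,R/2)$. By Lemma~\ref{two} it is $O(R^n)$ on $\B(x,R/8)$. Cauchy's estimates now bound $D^n\Psi_N$ on $\B(x,R/16)$.
\end{proof}

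\begin{proof}[Proof of Theorem \ref{zero}]
In a holomorphic chart and frame, $(\pi/N)^m\Pi_N=e^{NG_N}$ with
$$G_N(z,w)=\Psi_N(z,\bar w)-\half\phi(z)-\half\phi(w).$$
By Lemma~\ref{log}, every derivative of $G_N$ is bounded uniformly in $N$ when $z,w$ are within $cR_N$ of $z_0$. A smooth change of frame adds to $G_N$ a term $i\vartheta(z)-i\vartheta(w)$ independent of $N$. So the same bounds hold in K-coordinates with a K-frame. Replacing $NG_N(u/\sqrt N,v/\sqrt N)$ by its Taylor polynomial of degree $k+2$ therefore makes an error whose derivatives are all $O\big(N^{-(k+1)/2}(1+|u|+|v|)^{k+3}\big)$.

The $f_j$ are holomorphic to infinite order at $0$. Hence the Taylor series of $\log\sum f_j(z)\overline{f_j(w)}$ involves only $z$ and $\bar w$, and is determined by its restriction to $z=w$. That restriction is $N\phi+\log\Pi_N(z,z)$. Substituting \eqref{CZ}, we find that the Taylor polynomial equals
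$$u\cdot\bar v-\half|u|^2-\half|v|^2+\sum_{j=2}^kN^{-j/2}\beta_j$$
plus a polynomial of degree at most $k+2$ whose coefficients are $O(N^{-(k+1)/2})$.
\end{proof}

Theorem~\ref{zero} shows that (c) implies (b) in Theorem~\ref{main}. The converse is clear, since the right side of \eqref{exp} does not vanish. In the next two sections we prove that (a) and (c) are equivalent.

\section{Regularity excludes zeros}\label{suff}

\begin{lem}\label{forward}
There are $\delta=\delta(m)>0$ and $\la_0$ with the following property. Let $\la=Nr^2\ge\la_0$. Let $\psi$ be holomorphic on $\B(x,8r)$ and real at real points, with
$$|D^2(\psi-z\cdot\zeta)|\le2\epsilon_0\ \text{ on }\B(x,8r),\qquad|U_N-N\psi|\le e^{-\la}\ \text{ on }B(x,8r).$$
Then $|K_N(z,\bar x)e^{-N\psi(z,\bar x)}-1|\le\frac12$ for $|z-x|\le\delta r$.
\end{lem}

\begin{proof}
We use the coordinate $y$ of the point $x+ry$ and divide $\psi$ by $r^2$, so that $N\psi$ becomes $\la\psi$. Multiplying the frame of $L^N$ by $\exp(\la\psi(y,0)-\frac\la2\psi(0,0))$, we may assume that $\psi(y,0)=\psi(0,\zeta)=0$. Then $\psi$ is within $C_0\epsilon_0$ of $y\cdot\zeta$ in $\ccal^2$. Let $f(y)$ denote $K_N(x+ry,\bar x)$ in the new frame. We must show that $|f-1|\le\frac12$ for $|y|\le\delta$. By Cauchy--Schwarz and \eqref{CZ},
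\begin{equation}\label{triv}
|f(y)|\le3e^{\la\psi(y,\bar y)/2}.
\end{equation}

For $|z|\le7\delta$ and $|\zeta|\le18\delta$, put
$$I(z,\zeta)=\Big(\frac\la\pi\Big)^m\int_{|t|<1}e^{\la[\psi(z,\zeta+\bar t)-\psi(z+t,\zeta+\bar t)]}f(z+t)\,dt.$$
We claim that
\begin{equation}\label{I}
I(z,\zeta)=1+O(e^{-\la/4}).
\end{equation}
Apply Lemma~\ref{local}(i) to $s(y)=e^{\la\psi(y,\bar z)}$ and the annulus $1\le|y|\le2$. We have $s(0)=1$, and on the annulus $|s|e^{-U_N/2}=O(e^{-\la/3})$ if $\delta$ and $\epsilon_0$ are small. Taking complex conjugates, we get
$$\Big(\frac\la\pi\Big)^m\int\chi(y)e^{\la\psi(z,\bar y)}f(y)e^{-U_N}dy=1+O(e^{-\la/4}).$$
By \eqref{triv}, the integrand is at most $C\exp\la\big(-\frac12|y|^2+C_0(\delta+\epsilon_0)\big)$. So, with the same error, we may replace $U_N$ by $\la\psi(y,\bar y)$ and $\chi$ by the indicator function of $|y-z|<1$. This proves \eqref{I} for $\zeta=\bar z$. On the integrand of $I$, the operator $\pa/\pa\zeta_j$ acts as $\pa/\pa\bar t_j$. Hence $\pa I/\pa\zeta_j$ is an integral over the sphere $|t|=1$, where the integrand is $O(e^{-\la/3})$ by \eqref{triv}. This proves the claim.

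Now let
$$W(y)=\tfrac34(|y|-\delta)_+^2,\qquad S=\sup_{|y|\le2}|f(y)|e^{-\la W(y)}.$$
Fix $|z|\le7\delta$ and put $w=2\pa W(z)$. Then $|w|\le9\delta$ and
$$W(z+t)\le W(z)+\Re(t\cdot w)+\tfrac34|t|^2.$$
The map $\zeta\mapsto\pa_y\psi(z,\zeta)$ fixes $0$ and is $\ccal^1$-close to the identity. So there is $\zeta$ with $|\zeta|\le18\delta$ and $\pa_y\psi(z,\zeta)=w$. For this $\zeta$, the bracket in the definition of $I$ equals $-t\cdot w-|t|^2$, up to an error of at most $C_0\epsilon_0|t|^2$. The function $\tilde f(t)=e^{-\la t\cdot w}f(z+t)$ is holomorphic and satisfies $|\tilde f(t)|\le Se^{\la W(z)+3\la|t|^2/4}$. Consequently,
$$\Big|I(z,\zeta)-\Big(\frac\la\pi\Big)^m\int_{|t|<1}e^{-\la|t|^2}\tilde f(t)\,dt\Big|\le C_0\epsilon_0Se^{\la W(z)}.$$
By the mean value property, the second term on the left is $(1+O(e^{-\la/2}))f(z)$. For small $\epsilon_0$ and large $\la$, we conclude from \eqref{I} that
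\begin{equation}\label{close}
|f(z)-1|\le\tfrac18+\tfrac18Se^{\la W(z)}\qquad\text{for }|z|\le7\delta.
\end{equation}
For $7\delta\le|y|\le2$ we have $W(y)\ge\frac{27}{49}|y|^2\ge\frac12\psi(y,\bar y)$, so $|f|e^{-\la W}\le3$ there by \eqref{triv}. Thus $S\le\max(3,\frac98+\frac18S)$, which gives $S\le3$. Since $W=0$ for $|z|\le\delta$, the lemma follows from \eqref{close}.
\end{proof}

We next record the properties of $r_N$ that we need. Put $\la_N=Nr_N^2$. Since $H$ is nonincreasing, $r_N$ is nonincreasing and $\la_N$ is nondecreasing. Since $H(r)/\log(1/r)\to\infty$ as $r\to0$, we have $\la_N/\log N\to\infty$. The definition of $r_N$ also gives
\begin{align}
e^{-\la_N}&\le\ga_kr_N^k&&\text{for every }k,\label{r1}\\
\ga_k(r_N/2)^k&\le e^{-\la_N/4}&&\text{for some }k=k(N).\label{r2}
\end{align}

\begin{lem}\label{taylor}
Let $h$ be of class $\ccal\{\ga\}$. There are $\epsilon,c>0$ and integers $n_N$ such that, for each $i$ and large $N$, the Taylor polynomial $T$ of $\phi$ at $x$ of degree $<n_N$ satisfies
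$$|D^iT|\le C_i\ \text{ on }\B(x,\epsilon r_N),\qquad|D^i(\phi-T)|\le C_ie^{-c\la_N}\ \text{ on }B(x,\epsilon r_N).$$
\end{lem}

\begin{proof}
Let $A,p$ be as in \eqref{class}. Put $\tilde\ga_l=\ga_{pl}^{1/p}$ and $\sigma=r_N/2$, so that $\sigma\ge N^{-1/2}$. Let $k$ be as in \eqref{r2}, and put $n=n_N=\lfloor k/p\rfloor$. Since $N^{-k/2}\le e^{-\la_N/4}$, we have $n\to\infty$. For fixed $i$ and large $N$,
$$\tilde\ga_n\sigma^{n-i}\le\sigma^{-1-i}e^{-\la_N/4p}\le e^{-\la_N/5p}.$$
By logarithmic convexity, $\tilde\ga_l\sigma^{l-i}\le\tilde\ga_i$ for $i\le l\le n$. On the stated balls, \eqref{class} and Taylor's formula give
\begin{align*}
|D^iT|&\le C_i\sum_{i\le l<n}(l+1)^i(C_0A\epsilon)^{l-i}\tilde\ga_l\sigma^{l-i},\\
|D^i(\phi-T)|&\le C_in^i(C_0A\epsilon)^{n-i}\tilde\ga_n\sigma^{n-i}.
\end{align*}
It suffices to take $C_0A\epsilon\le\frac12$.
\end{proof}

\begin{proof}[Proof of {\rm(a)}$\Rightarrow${\rm(c)} and of Theorem \ref{phase}]
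Let $T$ be as in Lemma~\ref{taylor}, and put
$$\psi=T-N^{-1}\log\det\big(\pa^2T/\pa z_j\pa\zeta_k\big),\qquad r=\epsilon'r_N.$$
If $\epsilon'$ is small, then $|D^2(\psi-z\cdot\zeta)|\le2\epsilon_0$ on $\B(x,9r)$, because $D^3T$ and $D^4T$ are bounded. Also,
$$|U_N-N\psi|\le CNe^{-c\la_N}\le e^{-Nr^2}\qquad\text{on }B(x,9r).$$
We apply Lemma~\ref{forward} with this $\psi$ at each center $w\in B(x,\delta r/2)$, and obtain
$$\tfrac14\le|K_N(z,\bar w)e^{-NT(z,\bar w)}|\le2\qquad\text{for }|z-x|,|w-x|<\delta r/2.$$
This proves (c). Now consider the holomorphic function
$$K_Ne^{-NT}-1-\sum_{j=1}^{3k-1}a_j[T]N^{-j}.$$
It is $O(1)$ on $\B(x,\delta r/4)$. At real points it is $O(N^{-3k})$, by \eqref{CZ} and Lemma~\ref{taylor}. By Lemma~\ref{two}, it is $O(N^{-k})$ on $\B(x,\delta r/16)$. Since the $a_j[T]$ are bounded, Theorem~\ref{phase} follows.
\end{proof}

\section{Absence of zeros implies regularity}\label{nec}

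Where $K_N$ has no zeros, the reproducing identity can be read as a linear equation for the density $e^{-U_N}$, with analytic coefficients. Lemma~\ref{gap} deduces from this equation that the density is an analytic function times a factor that differs from $1$ only at high frequencies. Lemma~\ref{approx} then combines this information over all $N$.

For $k\ge1$ and $\rho>0$, put
$$\|G\|_{k,\rho}=\max_{|J|\le k}\,(\rho/k)^{|J|}\sup|\pa^JG|.$$
By the Leibniz rule, $\|G_1G_2\|_{k,\rho}\le2^k\|G_1\|_{k,\rho}\|G_2\|_{k,\rho}$.

\begin{lem}\label{gap}
There are $\delta,c_2,\la_0>0$ with the following property. Suppose that $r\le c_2R_N$, $\la=Nr^2\ge\la_0$ and $1\le k\le c_2\la$. Then there is a holomorphic function $\Phi$ on $\B(x,\delta r)$, real at real points, with $|\Phi|\le CN$, such that $g=U_N-\Phi$ satisfies $|g|\le1$ on $B(x,\delta r)$ and
\begin{equation}\label{weak}
\Big|\int G\,(1-e^{-g})\,dy\Big|\le r^{2m}\Big(\frac{Ck}{N\rho^2}\Big)^{k/2}\|G\|_{k,\rho}
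\end{equation}
for all $0<\rho\le r$ and $G\in\ccal_c^\infty(B(x,\delta r))$.
\end{lem}

\begin{proof}
We again use the coordinate $y$ of the point $x+ry$, and put $\Psi=\Psi_N/r^2$. By Lemma~\ref{log}, if $c_2$ is small then $|D^2(\Psi-z\cdot\zeta)|\le2\epsilon_0$ on $\B(0,20m)$. For complex points $y=(y_+,y_-)$ and $\xi=(z,\zeta)$, define
$$\Theta(y,\xi)=\Psi(z,y_-)+\Psi(y_+,\zeta)-\Psi(z,\zeta)-\Psi(y_+,y_-).$$
This is real when $y$ and $\xi$ are real. Let $\Delta\subset\C^{2m}$ be the polydisk $|y_j|<2$. Writing $\Theta$ as a double integral of the mixed second derivatives of $\Psi$, we see that for $y\in\Delta$ and $|\xi|\le2$,
\begin{equation}\label{theta}
\Theta=-\sum_{j=1}^{2m}(y_j-\xi_j)^2+\Theta_1,\qquad|\Theta_1|\le C_0\epsilon_0|y-\xi|^2,\qquad|\pa_\xi\Theta_1|\le C_0\epsilon_0.
\end{equation}
At real points put $\nu=e^{N\Psi_N-U_N}$. By \eqref{CZ}, $|\nu-1|\le C_0\epsilon_0$. For a bounded function $a$, let
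$$\Lambda(a;\xi)=\Big(\frac\la\pi\Big)^m\int_{B(0,1)}e^{\la\Theta(y,\xi)}a(y)\nu(y)\,dy.$$
This is holomorphic in $\xi$, and \eqref{theta} gives
\begin{equation}\label{crude}
|\Lambda(a;\xi)|\le C_0e^{2\la|\Im\xi|^2}\sup|a|.
\end{equation}
Below, $\delta_1$ is a small number depending only on $m$, and $\epsilon_0$ is small compared with $\delta_1$.

\medskip\noindent{\it Step 1: the reproducing identity.} We show that
\begin{equation}\label{one}
\Lambda(1;\xi)=1+O(e^{-\la/100})\qquad\text{for }|\xi|\le2\delta_1.
\end{equation}
Let $w=\bar\zeta$. In the identity $\Pi_N(z,w)=\int_M\Pi_N(z,y)\Pi_N(y,w)$, the ball $B(x,r)$ contributes exactly $\Pi_N(z,w)\Lambda(1;\xi)$. For real points $y,y'$ we have
$$\frac{|\Pi_N(y,y')|^2}{\Pi_N(y,y)\Pi_N(y',y')}=e^{\la\Theta(y,y')},\qquad-2|y-y'|^2\le\Theta(y,y')\le-\half|y-y'|^2.$$
By Lemma~\ref{local}(ii) with $t=r/4$, the squared norms of $\sigma_z$ and $\sigma_w$ outside $B(x,r)$ are at most $C\la^{m/2}e^{-\la/64}$. Since $|z-w|\le4\delta_1$, Cauchy--Schwarz gives
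$$|\Lambda(1;\xi)-1|\le C\la^{m/2}e^{-\la/64}e^{16\delta_1^2\la},$$
and \eqref{one} follows.

\medskip\noindent{\it Step 2: holomorphic amplitudes.} We show that
\begin{equation}\label{amp}
|\Lambda(a;\xi)|\le C_0\sup_\Delta|a|\qquad\text{for }|\xi|\le\delta_1\text{ and }a\text{ holomorphic on }\Delta.
\end{equation}
Put $W(\xi)=8(|\xi|-\delta_1)_+^2$. Let $S$ be the supremum of $|\Lambda(a;\xi)|e^{-\la W(\xi)}$ over $|\xi|\le1$ and holomorphic $a$ with $\sup_\Delta|a|\le1$. By \eqref{crude}, $S$ is finite, and the points with $|\xi|\ge2\delta_1$ contribute at most $C_0$.

Fix such an $a$ and a point $|\xi|\le2\delta_1$. Taking divided differences in one variable at a time, we write
$$a(y)=a(\xi)+\sum_j(y_j-\xi_j)A_j(y),\qquad\sup_\Delta|A_j|\le2.$$
By \eqref{theta}, $2(y_j-\xi_j)=\pa_{\xi_j}\Theta-\pa_{\xi_j}\Theta_1$. Hence
$$\Lambda(a;\xi)=a(\xi)\Lambda(1;\xi)+\frac1{2\la}\sum_j\pa_{\xi_j}\Lambda(A_j;\xi)-\frac12\sum_j\Lambda\big(A_j\,\pa_{\xi_j}\Theta_1(\cdot,\xi);\xi\big),$$
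where the functions $A_j$ are held fixed in the differentiation. On the ball of radius $1/(\la\delta_1)\le\delta_1$ about $\xi$, the function $\la W$ differs from $\la W(\xi)$ by at most $32$. Cauchy's estimate on this ball bounds the second term by $C_0\delta_1Se^{\la W(\xi)}$. The third term is at most $C_0\epsilon_0Se^{\la W(\xi)}$, and the first is at most $2$ by \eqref{one}. Therefore $S\le C_0+C_0(\delta_1+\epsilon_0)S$. For small $\delta_1$ and $\epsilon_0$ this gives $S\le C_0$, and hence \eqref{amp}.

\medskip\noindent{\it Step 3: moments.} Let $\mu_J(\xi)=\Lambda((y-\xi)^J;\xi)$, which is holomorphic in $\xi$. We show that
\begin{equation}\label{mom}
|\mu_J(\xi)|\le(C_0\epsilon_0)^{|J|}\qquad\text{for }|\xi|\le\delta_1/2,\quad1\le|J|\le\epsilon_0^2\la.
\end{equation}
Let $\eta\in\C^{2m}$ with $|\eta|\le\delta_1/2$. By \eqref{theta},
$$e^{\la\Theta(y,\xi)}e^{2\la\eta\cdot(y-\xi)}=e^{\la\Theta(y,\xi+\eta)}a(y),\qquad\sup_\Delta|a|\le e^{\la|\eta|^2+C_0\epsilon_0\la|\eta|},$$
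with $a$ holomorphic. So \eqref{amp} gives
$$|\Lambda(e^{2\la\eta\cdot(y-\xi)};\xi)|\le C_0e^{\la|\eta|^2+C_0\epsilon_0\la|\eta|}.$$
The derivative $\pa_\eta^J$ of $\Lambda(e^{2\la\eta\cdot(y-\xi)};\xi)$ at $\eta=0$ is $(2\la)^{|J|}\mu_J(\xi)$. Cauchy's estimate on the polydisk of radius $|J|/(\epsilon_0\la)\le\epsilon_0$ yields $|\mu_J|\le C_0^{|J|}J!\,(\epsilon_0/|J|)^{|J|}$, which implies \eqref{mom}.

\medskip\noindent{\it Step 4: the analytic factor.} Take $c_2\le\epsilon_0^2$ and $\delta=\delta_1/8$. On $\B(0,2\delta)$ define
$$F=\sum_{|J|<k}\frac{(-1)^{|J|}}{J!}\,\pa^J\mu_J,\qquad Z(y)=\Big(\frac\la\pi\Big)^m\int_{B(0,\delta)}e^{\la\Theta(y,y+t)}\,dt.$$
Both functions are holomorphic, and real at real points. By \eqref{mom}, the term of $F$ with index $J\ne0$ is at most $(C_0\epsilon_0/\delta_1)^{|J|}$. Together with \eqref{one} and \eqref{theta}, this shows that $F$ and $Z$ are within $\frac1{10}$ of $1$.

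Let $G\in\ccal_c^\infty(B(0,\delta))$. Its norm $\|G\|_{k,\rho}$ is still computed in the unscaled coordinates. By Fubini's theorem and \eqref{theta},
$$\int GZ\nu\,dy=\int_{B(0,2\delta)}\Lambda(G;\xi)\,d\xi+O(e^{-c\la})\sup|G|.$$
In $\Lambda(G;\xi)$, we replace $G(y)$ by its Taylor polynomial at the real point $\xi$ of degree $<k$. After integration by parts, the polynomial contributes
$$\sum_{|J|<k}\frac1{J!}\int\pa^JG(\xi)\,\mu_J(\xi)\,d\xi=\int GF.$$
The Taylor remainder contributes at most
$$C^k\,\frac{(kr/\rho)^k}{k!}\,\|G\|_{k,\rho}\;\la^m\!\int_{\R^{2m}}|t|^ke^{-\la|t|^2/2}dt\le\Big(\frac{Ck}{N\rho^2}\Big)^{k/2}\|G\|_{k,\rho}.$$
Moreover, $e^{-c\la}\le(Ck/\la)^{k/2}\le(Ck/N\rho^2)^{k/2}$. Hence
$$\Big|\int G\,(F-Z\nu)\,dy\Big|\le\Big(\frac{Ck}{N\rho^2}\Big)^{k/2}\|G\|_{k,\rho}.$$
We apply this to $G/F$, whose norm is at most $C^k\|G\|_{k,\rho}$ by Cauchy's estimates. Put $\Phi=N\Psi_N+\log(Z/F)$. Then $e^{-g}=Z\nu/F$, so $|g|\le1$. Undoing the scaling gives \eqref{weak}.
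\end{proof}

We now construct smoothing operators of order $k$. Fix a smooth probability density supported in the unit ball, and let $\theta$ be its rescaling to $B(0,\rho/2k)$. With $\delta_0$ the Dirac mass, put
$$q_{k,\rho}=\sum_{j=k}^{2k}\binom{2k}j\theta^{*j}*(\delta_0-\theta)^{*(2k-j)},\qquad Q_{k,\rho}f=q_{k,\rho}*f.$$
The kernel $q_{k,\rho}$ is supported in $B(0,\rho)$. It is the convolution of $\theta^{*k}$ with a measure of total variation at most $9^k$. By the binomial theorem, $\delta_0-q_{k,\rho}$ is the convolution of $(\delta_0-\theta)^{*k}$ with another such measure. Using one factor for each derivative, we obtain
\begin{gather}
\|q_{k,\rho}\|_{k,\rho}\le C^k\rho^{-2m},\label{q1}\\
|f-Q_{k,\rho}f|(x)\le C^k(\rho/k)^j\sup_{B(x,\rho)}|D^jf|\qquad(0\le j\le k).\label{q2}
\end{gather}
In the same way, $\chi=\mathbf 1_{B(x,3\rho)}*\theta^{*k}$ satisfies $\|\chi\|_{k,\rho}\le C^k$. It takes values in $[0,1]$, equals $1$ on $B(x,2\rho)$, and is supported in $B(x,4\rho)$.

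\begin{lem}\label{approx}
Assume {\rm(c)}. For every $\kappa>0$ there is an arbitrarily small $\epsilon'>0$ such that, with $k_N=\lfloor\epsilon'\la_N\rfloor$ and $\rho_N=\sqrt{k_N/N}$,
$$|\phi-Q_{k_N,\rho_N}\phi|\le e^{-\kappa k_N}\qquad\text{on }B(0,t_0/2)\text{ for all large }N.$$
\end{lem}

\begin{proof}
Let $K$ be a large constant, to be chosen in terms of $\kappa$. In this proof $C$ does not depend on $K$ or $\kappa$. Take $\epsilon'\le c_2^2\epsilon^2/3K^4$, with $\epsilon$ as in (c), and so small that $\rho_N\le t_0/8$. Write $k=k_N$ and $Q_\rho=Q_{k,\rho}$. Since $k/\log N\to\infty$, we have $\rho_N\ge e^{-k}$. Put
$$E(\rho)=\sup_{B(0,t_0-4\rho)}\big(|\phi-Q_\rho\phi|+|\ell-Q_\rho\ell|\big).$$
We claim that there is $C_1$, independent of $K$, such that for large $N$,
\begin{equation}\label{double}
E(2\rho)\le E(\rho)+C_1^kE(\rho)^2+(C_1/K)^k\qquad\text{for }e^{-k}\le\rho\le\rho_N/2.
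\end{equation}

Let $n$ be either of the integers $\lceil K^2k/\rho^2\rceil$ and $\lceil K^2k/\rho^2\rceil+1$, and let $r=K\rho$. Then $N\le n\le e^{3k}$ and
$$K^4k\le nr^2\le3K^4k\le c_2^2\epsilon^2\la_N\le c_2^2\epsilon^2\la_n.$$
Thus $r\le c_2\epsilon r_n\le c_2R_n$, and Lemma~\ref{gap} applies to the power $L^n$ at any $x\in B(0,t_0-8\rho)$. Let $g=U_n-\Phi$ be the resulting function. For large $K$ it is defined on $B(x,10\rho)$.

We write $\tau$ for any quantity of the form $(C/K)^k$. Fixed powers of $n$ are at most $C^k$, and so is $K^{2m}$ when $N$ is large. So \eqref{weak} becomes
\begin{equation}\label{weak2}
\Big|\int G\,(1-e^{-g})\Big|\le\tau\rho^{2m}\|G\|_{k,\rho}.
\end{equation}
By \eqref{q2} with $j=k$ and Cauchy's estimates on $\B(x,\delta K\rho)$,
\begin{equation}\label{Phi}
|\Phi-Q_\rho\Phi|+|\Phi-Q_{2\rho}\Phi|\le\tau\qquad\text{on }B(x,4\rho).
\end{equation}
Hence $|g-Q_\rho g|\le nE(\rho)+\tau$ on $B(x,4\rho)$.

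We first apply \eqref{weak2} to $G=\chi\,Q_\rho g$, which satisfies $\|G\|_{k,\rho}\le C^k$. For $|g|\le1$ we have $g(1-e^{-g})\ge g^2/2$ and $|1-e^{-g}|\le2|g|$. Therefore
$$\frac12\int\chi g^2\le\int\chi g(1-e^{-g})\le\tau\rho^{2m}+2\big(nE(\rho)+\tau\big)\int\chi|g|.$$
Absorbing the last integral by Cauchy--Schwarz, we get
$$\rho^{-2m}\int_{B(x,2\rho)}g^2\le C^kE(\rho)^2+\tau.$$
Next we apply \eqref{weak2} to $G=q_{k,\rho}(x-\cdot)$ and to $G=q_{k,2\rho}(x-\cdot)$. Since $|g-(1-e^{-g})|\le g^2$, it follows from \eqref{q1} that
$$|Q_\rho g(x)|+|Q_{2\rho}g(x)|\le C^kE(\rho)^2+\tau.$$
By \eqref{Phi}, a bound of the same form holds for $|(Q_{2\rho}-Q_\rho)U_n(x)|$. This is true for two consecutive values of $n$, and
$$\phi=U_{n+1}-U_n,\qquad\ell=n\phi-U_n.$$
So it also holds with $\phi$ or $\ell$ in place of $U_n$. This proves \eqref{double}.

We may assume that $e^\kappa\ge eC_1$. Choose $K\ge C_1e^{\kappa+1}$. Let $i_0\le2k$ be such that $\rho_*=2^{-i_0}\rho_N$ lies in $[e^{-k},2e^{-k})$. Since $\phi$ and $\ell$ are smooth, \eqref{q2} with a large fixed $j$ gives $E(\rho_*)\le e^{-(\kappa+1)k}$ for large $k$. As long as $E\le e^{-\kappa k}$, each doubling of $\rho$ increases $E$ by at most $2e^{-(\kappa+1)k}$, by \eqref{double}. Since $(4k+1)e^{-k}\le1$, induction over the $i_0$ doublings gives $E(\rho_N)\le e^{-\kappa k}$.
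\end{proof}

\begin{proof}[Proof of {\rm(c)}$\Rightarrow${\rm(a)}]
Apply Lemma~\ref{approx} with $N=2^i$, and write $k_i$, $\rho_i$, $Q_i$ for the corresponding order, radius and operator. Since $\la_N\le\la_{2N}\le2\la_N$, for large $i$ we have $k_i\le k_{i+1}\le3k_i$ and $\rho_{i+1}\ge\rho_i/\sqrt2$. Also $k_i/i\to\infty$. Convolutions commute, so
$$Q_{i+1}\phi-Q_i\phi=Q_{i+1}(\phi-Q_i\phi)-Q_i(\phi-Q_{i+1}\phi).$$
By \eqref{q1}, on $B(0,t_0/4)$ and for $n\le k_i$ we have
$$|D^n(Q_{i+1}\phi-Q_i\phi)|\le C^{k_i}(k_i/\rho_i)^ne^{-\kappa k_i},$$
with $C$ independent of $\kappa$. Fix $\kappa$ with $Ce^{-\kappa}\le e^{-3}$. As $k_i^n\le n!\,e^{k_i}$, the right side is at most $n!\,\rho_i^{-n}e^{-2k_i}$.

Given a large $n$, let $i_1$ be the first index with $k_{i_1}\ge n$. Then $k_{i_1}\le3n$, so \eqref{q1} gives
$$|D^nQ_{i_1}\phi|\le C^nn!\,\rho_{i_1}^{-n}e^{-k_{i_1}}.$$
Since $Q_i\phi\to\phi$ uniformly and $\sum e^{-k_i}<\infty$, we may sum over $i\ge i_1$ to obtain
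$$|D^n\phi|\le C^{n+1}n!\,\sup_{i\ge i_1}\rho_i^{-n}e^{-k_i}\le A^{n+1}n!\,\sup_Nr_N^{-n}e^{-\la_N/p},$$
where $p$ is an integer larger than $2/\epsilon'$. By \eqref{r1} with $k=pn$, the last supremum is at most $\ga_{pn}^{1/p}$. This is \eqref{class}, and Theorem~\ref{main} is proved.
\end{proof}

\section{Gaussian decay without regularity}

\begin{proof}[Proof of Theorem \ref{example}]
Embed $M$ in a projective space by a power of $L$, so that $x_0=(1:0:\cdots:0)$ lies in $M$. Let $h_0$ be the real analytic metric on $L$ induced by the Fubini--Study metric. The function $f=1-|Z_0|^2/|Z|^2$ is real analytic and nonnegative on $M$. Its only zero is $x_0$, where its Hessian is positive definite. For an increasing sequence $t_j\ge2$, put
$$g=\sum_{j\ge1}t_j^{-j}e^{-t_jf},\qquad h=h_0e^{-\tau g}.$$
The $n$-th derivatives of the $j$-th term are $O(t_j^{n-j})$. So $g$ is smooth, and $h$ has positive curvature for small $\tau>0$.

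On a real coordinate line through $x_0$ we have $f=as^2+O(s^3)$ with $a>0$. The derivative of order $2j+2$ of $e^{-tf}$ at $s=0$ is therefore a polynomial in $t$ of degree $j+1$, whose leading coefficient has sign $(-1)^{j+1}$. We choose $t_j$ inductively, so large that two conditions hold. First, this polynomial has the sign $(-1)^{j+1}$ for all $t\ge t_j$. Second, the derivative of order $2j+2$ of the $j$-th term of $g$ exceeds, in modulus, that of the sum of the earlier terms by $(j^2)!\,\ga_{j^2}$. The later terms have the same sign as the $j$-th, so
$$|D^{2j+2}g(x_0)|\ge(j^2)!\,\ga_{j^2}\qquad\text{for all }j.$$
Since $h_0$ is analytic, $h$ violates \eqref{class} for all $A$ and $p$.

We now prove the decay. Let $y\ne x_0$. The holomorphic extension of $f$ has positive real part on $\B(y,c\dist(y,x_0))$, with $c$ independent of $y$. Hence $\phi$ extends holomorphically to this ball, and its derivatives of each order are bounded uniformly in $y$. After decreasing $c$, the same is true of $\ell$. So Lemma~\ref{forward} applies at $y$, with $\psi$ the extension of $\phi-\ell/N$, whenever $r\le c'\dist(y,x_0)$ and $Nr^2\ge\la_0$. Since $|D^2(\psi-z\cdot\zeta)|\le2\epsilon_0$, it yields
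$$|\Pi_N(z,y)|\le CN^me^{-N|z-y|^2/4}\qquad\text{for }|z-y|\le\delta r.$$
By Lemma~\ref{local}(ii) with $t=\delta r/2$, we conclude that, if $Nr^2$ is large,
\begin{equation}\label{tail}
\int_{M\setminus B(y,\delta r)}|\sigma_y|^2\le Ce^{-cNr^2}.
\end{equation}

Finally, let $x,y\in M$. If $N\dist(x,y)^2$ is bounded, the desired estimate follows from $|\Pi_N|\le CN^m$. Otherwise, we may assume by symmetry that $\dist(y,x_0)\ge\frac12\dist(x,y)$. Take $r=c\dist(x,y)$ with $c$ small. Then $B(x,N^{-1/2})$ is disjoint from $B(y,\delta r)$. So \eqref{mv} and \eqref{tail} give
$$|\Pi_N(x,y)|^2=\Pi_N(y,y)\,|\sigma_y(x)|^2\le CN^{2m}e^{-cN\dist(x,y)^2}.\qedhere$$
\end{proof}

\begin{rem}
By Theorem~\ref{main}, these metrics satisfy $\liminf R_N/r_N=0$. Thus their Bergman kernels obey a Gaussian upper bound on all of $M\times M$, yet have zeros at distance $o(r_N)$ from the diagonal along a subsequence.
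\end{rem}

\begin{thebibliography}{DLM}

\bibitem[BBS]{BBS} R. Berman, B. Berndtsson and J. Sj\"ostrand, \emph{A direct approach to Bergman kernel asymptotics for positive line bundles}, Ark. Mat. 46 (2008), 197--217.

\bibitem[Ca]{Ca} D. Catlin, \emph{The Bergman kernel and a theorem of Tian}, in Analysis and geometry in several complex variables (Katata, 1997), Birkh\"auser, 1999, 1--23.

\bibitem[Ch1]{Ch1} M. Christ, \emph{Off-diagonal decay of Bergman kernels: on a conjecture of Zelditch}, arXiv:1308.5644.

\bibitem[Ch2]{Ch2} M. Christ, \emph{Upper bounds for Bergman kernels associated to positive line bundles with smooth Hermitian metrics}, arXiv:1308.0062.

\bibitem[DLM]{DLM} X. Dai, K. Liu and X. Ma, \emph{On the asymptotic expansion of Bergman kernel}, J. Differential Geom. 72 (2006), 1--41.

\bibitem[De]{De} A. Deleporte, \emph{Toeplitz operators with analytic symbols}, J. Geom. Anal. 31 (2021).

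\bibitem[DHS]{DHS} A. Deleporte, M. Hitrik and J. Sj\"ostrand, \emph{A direct approach to the analytic Bergman projection}, arXiv:2004.14606.

\bibitem[HLX]{HLX} H. Hezari, Z. Lu and H. Xu, \emph{Off-diagonal asymptotic properties of Bergman kernels associated to analytic K\"ahler potentials}, arXiv:1705.09281.

\bibitem[HX1]{HX1} H. Hezari and H. Xu, \emph{Quantitative upper bounds for Bergman kernels associated to smooth K\"ahler potentials}, arXiv:1807.00204.

\bibitem[HX2]{HX2} H. Hezari and H. Xu, \emph{On a property of Bergman kernels when the K\"ahler potential is analytic}, Pacific J. Math. 313 (2021), 413--432.

\bibitem[H\"o]{Ho} L. H\"ormander, \emph{$L^2$ estimates and existence theorems for the $\bar\pa$ operator}, Acta Math. 113 (1965), 89--152.

\bibitem[Lu]{Lu} Z. Lu, \emph{On the lower order terms of the asymptotic expansion of Tian--Yau--Zelditch}, Amer. J. Math. 122 (2000), 235--273.

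\bibitem[LS]{LS} Z. Lu and B. Shiffman, \emph{Asymptotic expansion of the off-diagonal Bergman kernel on compact K\"ahler manifolds}, arXiv:1301.2166.

\bibitem[RSV]{RSV} O. Rouby, J. Sj\"ostrand and S. V\~u Ng\d{o}c, \emph{Analytic Bergman operators in the semiclassical limit}, Duke Math. J. 169 (2020); arXiv:1808.00199.

\bibitem[SZ1]{SZ1} B. Shiffman and S. Zelditch, \emph{Asymptotics of almost holomorphic sections of ample line bundles on symplectic manifolds}, J. Reine Angew. Math. 544 (2002), 181--222.

\bibitem[SZ2]{SZ2} B. Shiffman and S. Zelditch, \emph{Number variance of random zeros on complex manifolds}, Geom. Funct. Anal. 18 (2008), 1422--1475.

\bibitem[Sj]{Sj} J. Sj\"ostrand, \emph{Singularit\'es analytiques microlocales}, Ast\'erisque 95 (1982).

\bibitem[XX]{XX} H. Xiong and H. Xu, \emph{Semiclassical asymptotics for Bergman projections with Gevrey weights}, arXiv:2403.14157.

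\bibitem[Xu]{Xu} H. Xu, \emph{Asymptotic properties of Bergman kernels for potentials with Gevrey regularity}, arXiv:1808.02769.

\bibitem[Z1]{Z1} S. Zelditch, \emph{Szeg\H{o} kernels and a theorem of Tian}, Internat. Math. Res. Notices 1998, no. 6, 317--331.

\bibitem[Z2]{Z2} S. Zelditch, \emph{Off-diagonal decay of toric Bergman kernels}, arXiv:1603.08281.

\end{thebibliography}

\end{document}
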